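\documentstyle[aps,prl]{revtex}

\begin{document}
\draft
\title{All Multi-Magnon Contributions to the Spin Correlation Function of Integer-Spin Antiferromagnetic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a product formula for the spin form factor of the O(3) non-linear $\sigma$ model with any number, $n$, of magnons. Each magnon is added by the traceless part of a $2\times 2$ monodromy matrix. This gives the $n$-magnon part of $S(q,\omega)$ near $q=\pi$ for every $n$. Each continuum starts as the power $(n^2-3)/2$ of the distance from threshold, with a positive amplitude which we determine. We prove that, below 17 times the gap, all states of the field theory with five or more magnons together carry less than $0.1\%$ of the single-magnon intensity.
\end{abstract}

\pacs{PACS number 75.10.Jm}

We consider a chain of integer spins $s$ with
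\begin{equation}
H=J\sum_j \vec S_j\cdot\vec S_{j+1}.
\end{equation}
At low energies the staggered part of $\vec S_j$ is represented by $s(-1)^j\vec\phi(j)$, where $\vec\phi$ is the field of the O(3) non-linear $\sigma$ model~\cite{Haldane}. The excitations are a triplet of magnons with gap $\Delta$ and velocity $v$, and only odd numbers of them contribute near $q=\pi$. Horton and Affleck~\cite{Horton} and Essler~\cite{Essler} evaluated the three-magnon contribution. It rises as $(\omega-3\Delta)^3$ and has about $2\%$ of the single-magnon intensity.

The higher form factors have been much harder to use. They are known for all $n$ through fusion from the SU(2) Thirring model~\cite{Kirillov,Smirnov} and through integral representations~\cite{Horvath,Babujian}. Practical calculations rely on the interpolation formula of Balog and Hauer~\cite{Hauer}. With computer algebra this was carried to six particles by Balog and Niedermaier~\cite{Balog} and to seven by Balog and Weisz~\cite{Balog7}, where a single component has of order $10^4$ terms. The remaining contributions were estimated by extrapolation.

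Here we obtain an elementary formula for all $n$, Eq.~(\ref{product}). From it we derive the threshold law of every continuum, Eq.~(\ref{threshold}), and a bound on the combined intensity of all the higher continua, Eq.~(\ref{result}).

Let $\theta_j$ be the magnon rapidities and $\theta_{ij}\equiv\theta_i-\theta_j$. We normalize as in Ref.~\cite{Horton}, so that $\vec\phi=\sqrt Z\,\vec\Phi$ and
\begin{equation}
f_n\equiv\langle\Omega|\Phi^a(0)|a_1,\theta_1;\ldots;a_n,\theta_n\rangle,\qquad
f_1=\delta^{aa_1},\qquad
\|f_n\|^2\equiv\frac13\sum_{a,a_1,\ldots,a_n}|f_n|^2 .
\end{equation}
With $\mu\equiv\sqrt{\omega^2-v^2k^2}$ and $M^2\equiv\Delta^2\sum_{i,j}\cosh\theta_{ij}$, the $n$-magnon contribution is
\begin{equation}
S_n(\pi+k,\omega)=s^2vZ\,\frac{\pi}{\mu}\int_0^\infty\prod_{j=1}^{n-1}\frac{d\theta_{j,j+1}}{4\pi}\,\delta(\mu-M)\,\|f_n\|^2 .
\label{Sn}
\end{equation}

It is convenient to use $u_j\equiv\theta_j/i\pi$. The two-magnon S-matrix~\cite{Zamolodchikov} is
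\begin{equation}
{\cal S}(u)=\frac{u(u-1)+2uK+2(1-u)P}{(u+1)(u-2)},\qquad
K_{ab,cd}=\delta_{ab}\delta_{cd},\quad P_{ab,cd}=\delta_{ad}\delta_{bc}.
\label{Smatrix}
\end{equation}
It is unitary for real rapidities. Its eigenvalues for total spin $2$, $1$ and $0$ are
\begin{equation}
\lambda_2=\frac{u-1}{u+1},\qquad
\lambda_1=\frac{(u-1)(u+2)}{(u+1)(u-2)},\qquad
\lambda_0=\frac{u+2}{u-2}.
\label{eigen}
\end{equation}
For an ordered set of magnons $j$, let ${\cal S}^{bc}(u)$ denote the $(b,c)$ element, in the spin space of an extra magnon $0$, of the ordered product $\prod_j{\cal S}_{0j}(u-u_j)$. The form factors depend only on rapidity differences and obey~\cite{Karowski,Smirnov,BalogWeisz}
\begin{eqnarray}
f_n(\ldots,\theta_j,\theta_{j+1},\ldots)&=&{\cal S}_{j,j+1}(u_{j,j+1})\,f_n(\ldots,\theta_{j+1},\theta_j,\ldots),\label{exchange}\\
f_n(\theta_1+2\pi i,\theta_2,\ldots,\theta_n)&=&f_n(\theta_2,\ldots,\theta_n,\theta_1),\label{cyclic}\\
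{\rm Res}_{\theta_1=\theta_2+i\pi}\,f_n^{bc}&=&2i\,[\delta^{bc}-{\cal S}^{cb}(u_2)]\,f_{n-2}(\theta_3,\ldots,\theta_n).\label{residue}
\end{eqnarray}
Each spin index moves with its rapidity. In the last equation $b=a_1$, $c=a_2$, and ${\cal S}^{cb}$ acts on magnons $3,\ldots,n$.

We write
\begin{equation}
f_n=\pi^{(n-1)/2}\,g_n\prod_{i<j}\chi(u_{ij}),\qquad
\chi(u)\equiv\frac{u-1}{u(u-2)}\tan^2\frac{\pi u}{2}.
\label{fg}
\end{equation}
The function $\chi$ is $i\pi$ times the $\psi$ of Ref.~\cite{Horton}. For the spin field and $n\ge3$, $g_n$ is a polynomial of degree at most $n-2$ in each rapidity~\cite{Hauer}. Eqs.~(\ref{exchange}) and (\ref{residue}) give its values at the $n-1$ points $u_1=u_j+1$, so they determine it from $g_{n-2}$.

To construct $g_n$, let $(T^b)_{cd}=-i\epsilon_{bcd}$ be the spin-1 matrices, and let Pauli matrices $\vec\sigma$ act in an auxiliary space. For an ordered set of magnons define
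\begin{equation}
L_j(u)\equiv u-u_j-1-\vec\sigma\cdot\vec T_j,\qquad
t(u)\equiv\prod_jL_j(u)\equiv\tau(u)+\vec\sigma\cdot\vec t(u).
\end{equation}
Our main result is that $\vec t$ adds one magnon:
\begin{equation}
g_n^{a_1}(u_1,\ldots,u_n)=t^{a_1}(u_1)\,g_{n-1}(u_2,\ldots,u_n),\qquad g_1=\delta^{aa_1},
\label{step}
\end{equation}
where $t=L_2\cdots L_n$. Iterating,
\begin{equation}
g_n=t_{(1)}^{a_1}\,t_{(2)}^{a_2}\cdots t_{(n-1)}^{a_{n-1}}\,\delta^{aa_n},\qquad
t_{(i)}^{b}\equiv\frac12{\rm tr}\,[\sigma^bL_{i+1}(u_i)\cdots L_n(u_i)].
\label{product}
\end{equation}
Each factor acts on all the magnon indices to its right. The first cases are $g_2=i\epsilon_{a_1a_2a}$ and
\begin{equation}
g_3=u_{12}\,\delta_{a_1a_2}\delta_{aa_3}+(2-u_{13})\,\delta_{a_1a_3}\delta_{aa_2}+u_{23}\,\delta_{a_2a_3}\delta_{aa_1}.
\end{equation}
With $x_{ij}\equiv\theta_{ij}/\pi$, this gives
\begin{equation}
\|g_3\|^2=12+2(x_{12}^2+x_{13}^2+x_{23}^2),
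\label{g3}
\end{equation}
which is the expression used in Refs.~\cite{Horton,Essler}.

The even members of Eq.~(\ref{product}) are, up to a constant, the reduced form factors of the current, which govern $S(q,\omega)$ near $q=0$. The two families were known to be linked in the limit $\theta_1\to\infty$~\cite{Smirnov,Balog}. Eq.~(\ref{step}) links them exactly at all rapidities.

To prove Eq.~(\ref{step}) we need three standard properties of the monodromy matrix $t$~\cite{Kulish}. (Creation operators built from monodromy matrices have also been used for static correlations of an integrable spin-1 chain~\cite{Jimbo}.)

The first is the quantum determinant. Let $\bar t\equiv\tau-\vec\sigma\cdot\vec t=\sigma^2t^\top\sigma^2$, where $\top$ transposes only the auxiliary space. Then $\bar t$ is the product of the $\bar L_j$ in reverse order. Since $(\vec\sigma\cdot\vec T)^2=2-\vec\sigma\cdot\vec T$,
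\begin{equation}
t(u)\bar t(u+1)=\bar t(u+1)t(u)=Q(u)\equiv\prod_j(u-u_j+1)(u-u_j-2).
\label{qdet}
\end{equation}
Conjugating by $\sigma^2$ gives
\begin{equation}
\bar t^{\top}(u)\,t^\top(u+1)=t^\top(u+1)\,\bar t^{\top}(u)=Q(u).
\label{qdetT}
\end{equation}

The second is fusion:
\begin{equation}
Q(u){\cal S}^{bc}(u)=\frac12{\rm tr}\,[\sigma^bt(u)\sigma^c\bar t(u+1)]
=\frac12{\rm tr}\,[\sigma^bt(u+1)\sigma^c\bar t(u)].
\label{fusion}
\end{equation}
For one magnon this follows from
\[
\frac12{\rm tr}\,[\sigma^b(\alpha-\vec\sigma\cdot\vec T)\sigma^c(\beta+\vec\sigma\cdot\vec T)]
=[\alpha\beta+(\alpha+\beta+1)K+(1-\alpha-\beta)P]^{bc}.
\]
For several magnons the maps $Y\to L_jY\bar L_j$ are composed. In the first form of Eq.~(\ref{fusion}) they preserve multiples of the unit matrix, by Eq.~(\ref{qdet}). In the second they preserve traceless matrices, by Eq.~(\ref{qdetT}). In either case they are block triangular, so their traceless blocks multiply.

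The third is the Yang-Baxter relation. Write $t=t(u_1)$, $t'=t(u_2)$ and $w=u_{12}$. For two auxiliary spaces $A$ and $B$,
\[
(w-P_{AB})\,t_At'_B=t'_Bt_A\,(w-P_{AB}).
\]
Set $t^0=\tau$, $\sigma^0=1$ and $D^{\kappa\rho}=t^\kappa t'^\rho-t'^\kappa t^\rho$. In components the relation reads
\[
w\,[t^\alpha,t'^\beta]=\frac14\sum_{\kappa,\rho=0}^3{\rm tr}(\sigma^\kappa\sigma^\alpha\sigma^\rho\sigma^\beta)\,D^{\kappa\rho}.
\]
The part symmetric in $\alpha,\beta$ forces $D$ to be antisymmetric. Hence
\begin{equation}
D^{\kappa\rho}=-D^{\rho\kappa},\qquad
w\,[t^b,t'^c]=-i\epsilon_{bcd}\,(\tau t'^d-\tau't^d).
\label{yangian}
\end{equation}

Now define $g_n$ by Eq.~(\ref{step}). For $n\ge3$ we apply it twice, with $t$ and $t'$ acting on magnons $3,\ldots,n$. The monodromy matrix of magnon 1 is $(w-1-\vec\sigma\cdot\vec T_2)\,t$. Multiplying out the Pauli matrices gives $g_n^{bc}=X^{bc}g_{n-2}$, with
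\begin{equation}
X^{bc}=(w-1)\,t^bt'^c-t^ct'^b+\delta^{bc}\,\vec t\cdot\vec t\,'+i\epsilon_{bcd}\,\tau t'^d .
\label{X}
\end{equation}

We first verify Eq.~(\ref{exchange}) for magnons 1 and 2. The spin 2, 1 and 0 parts of $X^{bc}$ are
\[
(w-2)\,t^{\{b}t'^{c\}},\qquad w\,\vec t\times\vec t\,'+2i\tau\vec t\,',\qquad (w+1)\,\vec t\cdot\vec t\,',
\]
where the braces denote the symmetric traceless part. By Eq.~(\ref{yangian}), $t^{\{b}t'^{c\}}$, $\vec t\cdot\vec t\,'$ and the whole spin 1 part are symmetric under $u_1\leftrightarrow u_2$. The three parts of $f_n$ therefore equal their exchanged values multiplied by $\chi(w)/\chi(-w)=-\lambda_1(w)$ and by
\[
\frac{2-w}{2+w},\qquad 1,\qquad\frac{1+w}{1-w},
\]
respectively. The resulting factors are $\lambda_2$, $-\lambda_1$ and $\lambda_0$. These are the eigenvalues of ${\cal S}P$, as required. The constant spin 1 tensor $g_2$ obeys the same rule.

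For the other pairs, Eq.~(\ref{exchange}) follows by induction from
\[
L_jL_{j+1}\,{\cal S}_{j,j+1}={\cal S}_{j,j+1}\,L_{j+1}L_j .
\]
To check this, set $\vec Y=\vec T_j-\vec T_{j+1}$ and $C=\vec T_j\cdot\vec T_{j+1}$. The only terms of the two products which fail to commute with ${\cal S}$ are $\frac12\vec\sigma\cdot(-u\vec Y\pm[C,\vec Y])$, with $u=u_{j,j+1}$. Since $\vec Y$ changes the total spin by one, the identity reduces to $\lambda_2/\lambda_1=(u-2)/(u+2)$ and $\lambda_1/\lambda_0=(u-1)/(u+1)$. Both hold by Eq.~(\ref{eigen}).

For the residue we set $w=1$. Eq.~(\ref{qdet}) then says that
\[
\tau\tau'-\vec t\cdot\vec t\,'=Q(u_2),\qquad \tau\vec t\,'-\vec t\,\tau'=i\,\vec t\times\vec t\,' .
\]
The second form of Eq.~(\ref{fusion}) expands to
\[
Q{\cal S}^{cb}=\delta^{bc}(\tau\tau'+\vec t\cdot\vec t\,')+i\epsilon_{bcd}(\tau t'^d+t^d\tau')-t^bt'^c-t^ct'^b
=Q\,\delta^{bc}+2X^{bc}.
\]
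We also have $\prod_{j\ge3}\chi(u_{2j}+1)\chi(u_{2j})=1/Q(u_2)$, and $\chi$ has residue $-4i/\pi$ at $\theta=i\pi$. The residue of $f_n$ is thus $-4iX^{bc}f_{n-2}/Q$, which is Eq.~(\ref{residue}).

For Eq.~(\ref{cyclic}), let $t$ act on magnons $2,\ldots,n$. We multiply the first form of Eq.~(\ref{fusion}) on the right by $t^c(u+2)$ and use $\sum_c\sigma^ct^c=t-\tau$. The $\tau$ term vanishes by Eq.~(\ref{qdet}). In the other term, Eq.~(\ref{qdetT}) gives $\sum_\gamma\bar t_{\gamma\delta}(u+1)\,t_{\beta\gamma}(u+2)=Q(u+1)\delta_{\beta\delta}$. Therefore
\begin{equation}
Q(u)\sum_c{\cal S}^{bc}(u)\,t^c(u+2)=Q(u+1)\,t^b(u).
\end{equation}
Since $\prod_j\chi(u_{1j}+2)/\chi(u_{1j})=Q(u_1)/Q(u_1+1)$, this means
\[
{\cal S}(u_1)f_n(\theta_1+2\pi i,\theta_2,\ldots,\theta_n)=f_n(\theta_1,\ldots,\theta_n).
\]
By Eq.~(\ref{exchange}) the right side equals ${\cal S}(u_1)f_n(\theta_2,\ldots,\theta_n,\theta_1)$, which proves Eq.~(\ref{cyclic}).

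Finally, the traceless part of a product of $n-1$ matrices $L_j$ has degree at most $n-2$ in $u_1$. By induction, our $g_n$ is therefore the polynomial of Balog and Hauer. This completes the proof of Eq.~(\ref{product}).

The product form leads directly to a bound. For real rapidities $L_j(u_1)$ is a normal matrix with eigenvalues $u_{1j}-2$ and $u_{1j}+1$, so its squared norm is $x_{1j}^2+4$. If $e_1,e_2$ are an orthonormal basis of the auxiliary space, then for any vector $g$
\[
\sum_b\|t^bg\|^2\le\|\tau g\|^2+\sum_b\|t^bg\|^2=\frac12\sum_\alpha\|t\,(e_\alpha\otimes g)\|^2 .
\]
For the rightmost factor of $t$ the average over $\alpha$ can be done exactly, and gives $x_{1n}^2+3$. Hence
\begin{equation}
\|g_n\|^2\le\frac{x_{1n}^2+3}{x_{1n}^2+4}\;\|g_{n-1}\|^2\prod_{j=2}^n(x_{1j}^2+4).
\label{bound}
\end{equation}
Because ${\cal S}$ is unitary and $|\chi|$ is even, $\|g_n\|$ is symmetric in the rapidities. Any two magnons may therefore play the roles of $1$ and $n$. The induction starts from Eq.~(\ref{g3}), which gives
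\begin{equation}
\|g_3\|^2\le\frac3{16}\prod_{i<j}(x_{ij}^2+4).
\label{start}
\end{equation}

We next consider the thresholds. Define $\varepsilon\equiv\sum_{i<j}\theta_{ij}^2/2n$, and let $N_n$ be the value of $\|g_n\|^2$ when all rapidities coincide. For small $\varepsilon$ we have $M/\Delta=n+\varepsilon+O(\varepsilon^2)$ and
\[
\|f_n\|^2=\pi^{n-1}N_n\prod_{i<j}(\pi\theta_{ij}/8)^2\,[1+O(\varepsilon)].
\]
There is no linear correction, since $\|g_n\|^2$ is symmetric and depends only on differences. Removing the center of mass from Mehta's integral~\cite{Mehta} gives
\begin{equation}
\int_0^\infty\prod_{j=1}^{n-1}d\theta_{j,j+1}\prod_{i<j}\theta_{ij}^2\,e^{-\gamma\varepsilon}=\frac{C_n}{\gamma^{\nu}},\qquad
\nu=\frac{n^2-1}2,\qquad C_n=\sqrt n\,(2\pi)^{(n-1)/2}\prod_{j=1}^{n-1}j!\,.
\label{Mehta}
\end{equation}
The corresponding density in $\varepsilon$ is $C_n\varepsilon^{\nu-1}/\Gamma(\nu)$. Thus, for odd $n\ge3$ and $\mu\to n\Delta$ from above,
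\begin{eqnarray}
S_n(\pi+k,\omega)&=&\frac{s^2vZ}{\Delta^2}\,A_n\left(\frac{\mu}{\Delta}-n\right)^{(n^2-3)/2}\left[1+O\left(\frac{\mu}{\Delta}-n\right)\right],\nonumber\\
A_n&=&\frac{\pi N_n}{\sqrt n\;\Gamma(\nu)}\left(\frac{\pi}{8}\right)^{(n-1)(2n+1)/2}\;\prod_{j=1}^{n-1}j!\,.
\label{threshold}
\end{eqnarray}
This is the exponent suggested by fermionic phase space. It is the true exponent only if $N_n\ne0$, which we now prove.

We use the Schwinger boson description of valence bonds~\cite{Arovas}. A spin-1 state is a quadratic form in $z=(z^1,z^2)$, with $(z^1)^2/\sqrt2$, $z^1z^2$ and $(z^2)^2/\sqrt2$ orthonormal. The Cartesian basis vectors are $\frac12\sum\sigma^b_{\alpha\beta}z^\alpha\tilde z_\beta$, where $\tilde z=(z^2,-z^1)$. At coincident rapidities the Lax matrix becomes $L_{\alpha\beta}=-z^\beta\partial_\alpha$.

We now number the magnons in the order in which they are added, give the field index the label $0$, and regard these labels as sites. A bond is $(ij)\equiv z_i^1z_j^2-z_i^2z_j^1$, and $g_1=-(01)^2/2$. Eq.~(\ref{step}) becomes $g_n=\pm2^{-n}B_n$, where
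\begin{equation}
B_1=(01)^2,\qquad
B_{m+1}=(1,m+1)\,(z_2\cdot\partial_1)(z_3\cdot\partial_2)\cdots(z_{m+1}\cdot\partial_m)\,B_m,\qquad
N_n=\frac{\|B_n\|_z^2}{3\cdot4^n}.
\label{bonds}
\end{equation}
Here $\|\cdot\|_z$ is the polynomial norm just defined. In each step, every site $1,\ldots,m$ passes one of its two bond ends to the next site up, and a new bond joins sites $1$ and $m+1$. A term vanishes if the two ends of a bond land on the same site. Ends move by at most one site, so they never cross. Consequently $B_n$ is a sum of products of bonds $(ij)$, $i<j$, with non-negative coefficients.

Call a non-vanishing product separated if no lower bond end lies on a higher site than any upper bond end. Starting from a separated product, at least half of the $2^m$ choices give another one:
\begin{itemize}
\item For even $m$, the middle site holds one end of each kind. It is enough that it pass on the upper end.
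\item For odd $m\ge3$, the last site holding lower ends passes one to its neighbor. This fails only if that neighbor keeps the other end of the same bond, which excludes at most one of the neighbor's two choices.
\item For $m=1$, both choices work.
\end{itemize}
Thus $B_n$ contains at least $2^{(n-1)(n-2)/2}$ separated terms.

For odd $n$, set $z_j=(1,0)$ on the lower half of the $n+1$ sites and $z_j=(0,1)$ on the upper half. Separated terms then equal one and all others vanish. This substitution extracts the coefficient of a monomial of squared norm $2^{n+1}$, and so bounds $N_n$ from below. Eqs.~(\ref{bound}) and (\ref{start}) bound it from above. Together,
\begin{equation}
\frac13\,2^{(n-1)(n-3)}\le N_n\le\frac3{16}\left(\frac34\right)^{n-3}2^{n(n-1)} .
\label{Nbounds}
\end{equation}
Every $A_n$ is therefore positive. Stirling's formula then gives its decay with $n$:
\begin{equation}
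\ln A_n=-\frac{n^2}{2}\ln\frac{8\sqrt e\,n}{\pi^2}+O(n).
\end{equation}

The first few $N_n$ are implicit in the polynomials of Ref.~\cite{Balog}, but Eq.~(\ref{bonds}) yields them by hand. Writing $[ij]\equiv(ij)^2$ and using $(ik)(jl)=(ij)(kl)+(il)(jk)$, we find
\begin{eqnarray}
B_2&=&2(01)(02)(12),\qquad B_3=4[02][13],\qquad B_4=16(02)(03)(14)\{(14)(23)+(13)(24)\},\nonumber\\
B_5/16&=&6[03]\{2[15][24]+[14][25]-[12][45]\}+R+R',\nonumber\\
R&=&[02]\{[14][35]-[15][34]-[13][45]\}+2[01]\{[23][45]-[25][34]\}.
\end{eqnarray}
$R'$ is obtained from $R$ by $j\to6-j$ for $j\ge1$. Two pairings in $B_5$ have overlap $64\times27$, $64\times9$ or $64\times3$ when they share three pairs, one pair or none. This gives $\|B_5/16\|_z^2=64\times4680$. Hence $N_3=12$ and $N_5=24960$, so that
\begin{equation}
A_3=\frac{\pi^8}{2^{19}\sqrt3}\approx0.01045,\qquad A_5\approx2.97\times10^{-10}.
\end{equation}
The value of $A_3$ agrees with Refs.~\cite{Horton,Essler}. The five-magnon continuum starts as $(\omega-5\Delta)^{11}$.

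We turn to the integrated intensity. In the $s=1$ chain the three-magnon continuum at $q=\pi$ ends near $17\Delta$~\cite{Horton}. We therefore define $I_n$ as the integral of $S_n(\pi,\omega)$ over $\omega\le17\Delta$, divided by the single-magnon intensity $s^2vZ\pi/\Delta$:
\begin{equation}
I_n=\int_{M\le17\Delta}\;\prod_{j=1}^{n-1}\frac{d\theta_{j,j+1}}{4\pi}\;\frac{\Delta}{M}\,\|f_n\|^2,\qquad\theta_{j,j+1}>0 .
\end{equation}

For $n\ge5$, the inequality $M/\Delta\ge2\cosh(\theta_{ij}/2)+n-2$ implies $\theta_{ij}^2<28$ throughout this region. Among any four or more of the magnons, some two then have $x_{ij}^2<28/9\pi^2$. For that pair the ratio in Eq.~(\ref{bound}) is less than $0.77$. Removing magnons one at a time until three remain, we obtain
\begin{equation}
\|f_n\|^2\le\frac3{16}\,(0.77)^{n-3}\,\pi^{n-1}\prod_{i<j}W(\theta_{ij}),\qquad
W(\theta)\equiv(x^2+4)|\chi|^2=\left(1+\frac{\pi^2}{\theta^2}\right)\tanh^4\frac\theta2 .
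\label{fW}
\end{equation}

To integrate this we use
\begin{equation}
W(\theta)\le\left(\frac{\pi\theta}4\right)^2\exp\left(-\frac{\theta^2}6+\frac{\cosh\theta-1}{30}\right),\qquad\theta^2\le28 .
\label{W}
\end{equation}
To prove it, put $y=\theta^2$ and $F(y)=\ln(16W/\pi^2y)+y/6$. The product formula for $\tanh$ gives
\[
F(y)=\frac y6-3\ln\left(1+\frac y{\pi^2}\right)+4\sum_{m\ge2}(-1)^m\ln\left(1+\frac{y}{m^2\pi^2}\right).
\]
It follows that $F''\ge3/(y+\pi^2)^2-4/(y+4\pi^2)^2>0$ for $y\le28$, so $F$ lies below its chords. We have $F(0)=0$, $F(9)<0.13$ and $F(28)<2.08$.
\begin{itemize}
\item For $y\le9$, the first chord gives $F\le y/60\le(\cosh\theta-1)/30$.
\item For $9\le y\le28$, the second chord gives $1+30F\le3.09y-22.9$. The tangent to the convex function $\cosh\sqrt y$ at $\theta=3.9$ gives $\cosh\theta\ge3.16y-23.44$, which is larger on this interval.
\end{itemize}
This proves Eq.~(\ref{W}).

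Summed over all pairs, the exponent in Eq.~(\ref{W}) equals $-n\varepsilon/3+(m^2-n^2)/60$, where $m=M/\Delta$. On $5\le m\le17$ the function $e^{m^2/60}/m$ is largest at $m=17$. The remaining integral is at most Eq.~(\ref{Mehta}) with $\gamma=n/3$. Hence
\begin{equation}
I_n\le\frac3{16}\,\frac{(0.77)^{n-3}}{4^{n-1}}\left(\frac\pi4\right)^{n(n-1)}C_n\left(\frac3n\right)^{\nu}\frac{e^{(289-n^2)/60}}{17}.
\end{equation}
The right side is less than $9.2\times10^{-4}$ for $n=5$ and less than $5\times10^{-8}$ for $n=7$. It is less than $10^{-12}$ for each of $n=9,11,13,15$, and larger $n$ do not contribute. We conclude that
\begin{equation}
\sum_{n\ge5}I_n<10^{-3},\qquad\sum_{n\ge7}I_n<10^{-7}.
\label{result}
\end{equation}

These results concern the field theory, and their scope should be kept in mind. Eq.~(\ref{result}) is an upper bound and we do not expect it to be sharp. Unlike a numerical extrapolation, however, it controls every higher continuum. We have not obtained a corresponding bound for the intensity integrated to infinite frequency, nor have we included lattice corrections.

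The bound does answer a question about the $s=1$ chain. The field theory gives $I_3\approx0.012$~\cite{Horton}, whereas the density matrix renormalization group calculation of White and Affleck finds a continuum with $2.7\%$ of the single-magnon weight~\cite{White}. By Eq.~(\ref{result}), all the omitted continua together raise the prediction below $17\Delta$ to no more than about $1.3\%$. The remaining difference must come from corrections to the continuum description itself. The same bound leaves little prospect of detecting the five-magnon continuum of the $\sigma$ model in this range by neutron scattering.

\end{document}
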